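\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hfill$\square$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\MC}{\mathbf{MC}}
\newcommand{\Qs}{\mathbf{Q}^{(G)}_{\mathrm{std}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\KX}{K^{G,\mathcal{X}}_{\mathbf{C}}}
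\newcommand{\KA}{K^{G,\mathrm{An}}_{\mathbf{C}}}
\newcommand{\KAlf}{K^{G,\mathrm{An},\mathrm{lf}}_{\mathbf{C}}}
\newcommand{\UBC}{G\mathbf{UBC}}
\newcommand{\itop}{\iota^{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\title{Paschke duality by way of a full corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a countable discrete group $G$, Bunke, Engel and Land constructed the Paschke transformation from a coarse geometric to the analytic version of $G$-equivariant $K$-homology with coefficients in a $G$-$C^*$-category, and proved that it is an equivalence under finiteness assumptions. We give a shorter proof of their theorem. The Paschke morphism is the $K$-theory of the adjoint of a multiplication map. Its naturality then follows from the Yoneda lemma, and its invertibility on orbits reduces to the invariance of $K$-theory under passage to a full corner. We also show that a local finiteness hypothesis, implicit in the original statement, cannot be omitted.
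\end{abstract}

\tableofcontents

\section{Introduction and statements}

Let $G$ be a countable discrete group. The subject of this paper is the Paschke transformation
\[
p\colon \KX\to \KA\circ\itop
\]
of Bunke, Engel and Land \cite{BEL}, which compares two versions of equivariant $K$-homology. Their main theorem says that $p$ exists as a natural transformation of spectrum-valued functors, and that it is an equivalence on simplicial complexes satisfying finiteness conditions. We give a shorter proof. Its central step identifies the Paschke morphism of an orbit, up to boundary isomorphisms, with the inclusion of a full corner into a $C^*$-algebra.

We first describe the two functors and state the theorem. We then explain the method and its relation to earlier work.

\subsubsection*{The two homology theories}

Both functors depend on a possibly non-unital $C^*$-category $\bC$ with a strict $G$-action. The standard example is the category of Hilbert modules and compact operators over a $G$-$C^*$-algebra. From $\bC$ one derives a Calkin category $\Qs$ with $G$-action, see Section~\ref{sec:cat}.

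The analytic $K$-homology of a locally compact Hausdorff $G$-space $X$ and its locally finite version are
\[
\KA(X):=\KK^G(C_0(X),\Qs)\,,\qquad \KAlf(X):=\lim_{U}\KA(U)\,.
\]
Here $\KK^G(-,-)$ is the mapping spectrum of the stable $\infty$-category $\KK^G$ of \cite{KKG}, and $U$ runs through the invariant open subsets of $X$ with $G$-compact closure.

The coarse geometric functor is defined on the category $\UBC$ of $G$-uniform bornological coarse spaces \cite[Def.~9.9]{BEKW}. Its value $\KX(X)$ is the equivariant coarse $K$-homology of $\cO^\infty(X)\otimes G_{can,max}$, where $\cO^\infty(X)$ is the cone recalled in Section~\ref{sec:cone}.

For $X$ in $\UBC$ we write $C_0(X)$ for the algebra of bounded uniformly continuous functions $f$ such that $\{|f|\ge\epsilon\}$ is bounded for every $\epsilon>0$. Its Gelfand spectrum is $\itop(X)$. Homotopies in $\UBC$ are defined by the cylinder $[0,1]\otimes X$. A $G$-simplicial complex is regarded as an object of $\UBC$ by means of its spherical path metric, different components being infinitely far apart.

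\subsubsection*{The Paschke morphism}

There is a $C^*$-category $\bQ(X)$ whose $K$-theory is $\KX(X)$, and an equivariant multiplication functor $\mu_X\colon C_0(X)\otimes\bQ(X)\to\Qs$. The Paschke morphism of $X$ is the composite
\begin{multline}\label{eq:p}
p_X\colon \KK(\C,\bQ(X))\xrightarrow{C_0(X)\otimes-}\KK^G(C_0(X),C_0(X)\otimes\bQ(X))\\
\xrightarrow{\ \mu_X\ }\KK^G(C_0(X),\Qs)\,.
\end{multline}
Its composite with the canonical map to $\KAlf(\itop(X))$ is denoted by $p_X^{\mathrm{lf}}$.

Let $\bC$ be effectively additive and admit countable AV-sums.

\begin{theorem}[{\cite[Thm.~1.5]{BEL}}]\label{thm:main}\mbox{}
\begin{enumerate}
\item\label{it:nat} The morphisms $p_X$ are the components of a natural transformation $p\colon\KX\to\KA\circ\itop$ of functors from $\UBC$ to spectra. It is also natural for non-degenerate morphisms of coefficient categories.
\item\label{it:fin} The morphism $p_X$ is an equivalence for every $X$ in $\UBC$ which is homotopy equivalent to a $G$-finite $G$-simplicial complex with finite stabilizers.
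\item\label{it:lf} Suppose that $G$ is finite and that $\bC$ admits all very small AV-sums. Then $p^{\mathrm{lf}}_X$ is an equivalence for every $X$ in $\UBC$ which is homotopy equivalent to a countable, finite-dimensional, locally finite $G$-simplicial complex.
\end{enumerate}
\end{theorem}

The words ``locally finite'' do not appear in the third assertion of \cite[Thm.~1.5]{BEL}. The proof given there uses this hypothesis, since its induction starts from discrete spaces with the minimal bornology. Remark~\ref{rem:lf} shows that the assertion is false without it.

Assertion~\ref{it:nat} is proved in Section~\ref{sec:nat}. Section~\ref{sec:red} reduces the other two to the case of an orbit $G/H$ with $H$ finite, which is treated in Section~\ref{sec:orb}.

\subsubsection*{The method}

The functor $C_0(X)\otimes-\colon\KK\to\KK^G$ has a right adjoint, and \eqref{eq:p} says that $p_X$ is the $K$-theory of the adjoint $\mu_X^\flat$ of $\mu_X$. The Yoneda lemma makes $\mu^\flat_X$ natural.

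For $X=G/H$ the right adjoint is $-\rtimes H$, and $\mu_X^\flat$ is a homomorphism $[T]\mapsto[Tq]$ between quotient algebras. Here $q$ is the product of the projection onto the fibre over the coset $H$ with the averaging projection of $H$. The formula $T\mapsto Tq$ defines a map of extensions. Both middle terms admit an Eilenberg swindle. On the ideals the map is an isomorphism onto the corner cut out by $q$, and this corner is full because the objects are controlled over free $G$-sets.

\subsection*{Further remarks}

\begin{rem}
The only other proof of Theorem~\ref{thm:main} known to us is the original one \cite[Sec.~5--9]{BEL}. We use none of its lemmas, but we owe to it the definitions, the Mayer--Vietoris reduction to orbits, and the use of the two swindles and of the induction and Green--Julg adjunctions. The projection $q$ and the summation over translates in Lemma~\ref{lem:corner} also have counterparts there.

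The main difference is the treatment of orbits. The original argument first uses that $\KK^G(C_0(G/H),-)$ is exact on arbitrary extensions, and then that coarse $K$-homology is continuous. A series of diagrams relates the Paschke morphism, up to Murray--von Neumann equivalence, to a functor into a relative idempotent completion of a crossed product category. This functor is finally analysed by means of a Morita equivalence, a weak Morita equivalence, two relative idempotent completions and a unitary equivalence. Here all of this is replaced by one diagram of $C^*$-algebras, \eqref{eq:ext}, and one full corner. In addition, the adjoint $\mu^\flat$ replaces the construction over the twisted arrow category in \cite[Sec.~7]{BEL}. We do not revisit the application to assembly maps.\hB
\end{rem}

\begin{rem}
Paschke duality goes back to \cite{Pas}. Its description by a multiplication map and the rounding argument in Lemma~\ref{lem:pseudo} are due to Qiao and Roe \cite{QR}. For the Green--Julg theorem as an adjunction see Meyer \cite{Mey}. That the fixed point algebra of a compact group action is a corner of the crossed product was observed by Rosenberg \cite{Ros}, and fullness of this corner is a classical freeness condition \cite{Phi}.

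Other equivariant Paschke dualities, based on one suitably large representation, are studied by Benameur and Roy \cite{BR} and, for \'etale groupoids, by Mao \cite{Mao}. Their domains differ from $\KX$. Bunke \cite{Bun} compares the Paschke transformation with a transgression to the Higson corona. We do not use these results.\hB
\end{rem}

\section{Coefficient categories and $\KK$-theory}\label{sec:cat}

We keep the size conventions of \cite{BEL}: spaces and $G$-sets belong to a very small universe, and $C^*$-categories to a larger, small one.

Let $\MC$ be the multiplier category of $\bC$ \cite[Sec.~3]{BEadd}. A projection in $\MC$ is \emph{effective} if it equals $vv^*$ for an isometry $v$ in $\MC$. The category $\bC$ is \emph{effectively additive} if every strictly convergent sum of mutually orthogonal effective projections is effective. An \emph{AV-sum} of a family of objects $(C_i)_i$ is an object $C$ with mutually orthogonal isometries $s_i\colon C_i\to C$ in $\MC$ such that $\sum_i s_is_i^*=\id_C$ strictly. From now on $\bC$ is effectively additive and admits countable AV-sums.

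Let $(P_i)_i$ and $(P_i')_i$ be families of mutually orthogonal projections with strictly convergent sums. For uniformly bounded morphisms $b_i=P_i'b_iP_i$ in $\MC$, the sum $\sum_i b_i$ converges strictly. Indeed, for a morphism $k$ in $\bC$ and a finite set $J$ we have
\[
\Big\|\sum_{i\in J}b_ik\Big\|\le\sup_i\|b_i\|\cdot\Big\|\sum_{i\in J}P_ik\Big\|\,,
\]
and similarly for the adjoints. This justifies the infinite sums formed below.

Let $Y$ be a $G$-set.

\begin{ddd}
A \emph{controlled object} over $Y$ is a triple $(C,\rho,\nu)$ as follows.
\begin{enumerate}
\item $C$ is an object of $\bC$, and $\rho_g\colon C\to gC$ are unitaries in $\MC$ with $\rho_{gh}=g(\rho_h)\rho_g$. The group acts on multiplier morphisms $T\colon(C,\rho)\to(C',\rho')$ by $g\cdot T:=\rho_g'^{\,*}\,g(T)\,\rho_g$.
\item $\nu$ is a finitely additive measure on the subsets of $Y$, with values in the projections of $\End_{\MC}(C)$, such that $g\cdot\nu(L)=\nu(gL)$.
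\item The projections $\nu(y):=\nu(\{y\})$ are effective and belong to $\bC$, and $\sum_{y}\nu(y)=\id_C$ strictly.
\end{enumerate}
\end{ddd}

We use the letter $\nu$ for the measure of whichever object is at hand. Note that $\nu(L)=\sum_{y\in L}\nu(y)$ strictly.

Let $\bF$ be the $G$-$C^*$-category whose objects are pairs of a free $G$-set and a controlled object over it, and whose morphisms are all multiplier morphisms. The group fixes the objects. Let $\bF_c$ be the ideal of morphisms belonging to $\bC$. The category $\Qs$ has as objects the pairs $(C,\rho)$ isomorphic to one underlying an object of $\bF$, and as morphisms the multiplier morphisms modulo those in $\bC$. Thus the equivariant forgetful functor
\begin{equation}\label{eq:forget}
\bF/\bF_c\to\Qs
\end{equation}
is a unitary equivalence of the underlying categories.

A non-degenerate functor of coefficient categories extends to the multiplier categories \cite[Prop.~3.16]{BEadd} and preserves strict sums of the above kind. Applying it to the triples $(C,\rho,\nu)$ makes these constructions, and those of the next section, functorial in $\bC$.

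\begin{lem}\label{lem:obj}\mbox{}
\begin{enumerate}
\item\label{it:res} Let $M$ be a controlled object over $Y$, and let $Y'$ be an invariant subset. There are a controlled object $M|_{Y'}$ over $Y'$ and an invariant isometry $v\colon M|_{Y'}\to M$ with $v\nu(L)v^*=\nu(L)$ for all $L\subseteq Y'$.
\item\label{it:sum} For a countable family $(M_i)_i$ in $\bF$ there are an object $M$ of $\bF$ and mutually orthogonal invariant isometries $s_i\colon M_i\to M$ with $\sum_is_is_i^*=\id_M$ strictly.
\end{enumerate}
\end{lem}

\begin{proof}
By effective additivity the invariant projection $\nu(Y')$ equals $vv^*$ for an isometry $v$. Equip the domain of $v$ with the cocycle $g(v)^*\rho_gv$ and the measure $v^*\nu(-)v$.

For the second assertion let $M_i=(C_i,\rho_i,\nu_i)$ be controlled over $Y_i$, and choose an AV-sum $(C,(s_i)_i)$ of the $C_i$. Equip it with the cocycle $\sum_ig(s_i)\rho_{i,g}s_i^*$ and the measure $L\mapsto\sum_is_i\nu_i(L\cap Y_i)s_i^*$ on $\bigsqcup_iY_i$.
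\end{proof}

For a $C^*$-category $\bB$ let $A(\bB)$ be the completion of the algebra of finite matrices $\bigoplus_{M,M'}\Hom_\bB(M,M')$. It is the filtered colimit of the $C^*$-algebras belonging to finite sets of objects. In particular, $A$ takes the quotient by an ideal to the quotient algebra. Regarding algebras as categories with one object, we have a canonical functor $\bB\to A(\bB)$.

We now list the general results that we use. All tensor products are maximal, and we mostly omit the functor $\kk^G$ from the notation. For a finite group $H$ we write elements of a crossed product $B\rtimes H$ as $\sum_hb_hu_h$ and put $e:=\frac1{|H|}\sum_{h\in H}u_h$.

\begin{itemize}
\item[(K1)] The stable $\infty$-category $\KK^G$ is presentably symmetric monoidal, and the functor $\kk^G$ from $G$-$C^*$-categories to $\KK^G$ is symmetric monoidal. It inverts the functors $\bB\to A(\bB)$, and the equivariant functors which are unitary equivalences of the underlying categories \cite[Prop.~1.21, Thm.~1.32, Thm.~1.35, Prop.~6.9]{KKG}.

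\item[(K2)] On $G$-$C^*$-algebras, $\kk^G$ is homotopy invariant and sends extensions with an equivariant completely positive contractive section to fibre sequences. Such a section of $C_0(X)\to C_0(Y)$ exists if $Y$ is a closed invariant subset of a second countable, locally compact, proper $G$-space $X$ \cite[Thm.~1.18, Prop.~1.12]{KKG}.

\item[(K3)] Restriction, induction, crossed products and the formation of trivial actions induce colimit-preserving functors on $\KK$-categories. For colimit-preserving functors $\KK\to\KK^G$, an equivalence between their restrictions to $C^*$-algebras extends to $\KK$ \cite[Thm.~1.22, Thm.~1.19]{KKG}.

\item[(K4)] Let $H$ be a finite subgroup of $G$. Then $\Ind_H^G$ is left adjoint to $\Res_H^G$, and the unit is the inclusion of an algebra as the summand over the coset $H$ of the induced algebra. The trivial action functor $\KK\to\KK^H$ is left adjoint to $-\rtimes H$, with unit $d\mapsto de$ \cite[Thm.~1.23]{KKG}.

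\item[(K5)] The functor $K:=\KK(\C,-)$ is topological $K$-theory. It sends all exact sequences of $C^*$-categories to fibre sequences and preserves filtered colimits \cite[Sec.~14]{BEadd}.

\item[(K6)] Let $B$ be any $C^*$-algebra, and let $q$ be a multiplier projection such that $qBq$ generates $B$ as a closed ideal. Then $K(qBq)\to K(B)$ is an equivalence \cite{Exe}; see also \cite[Sec.~2.7]{WY}.
\end{itemize}

\section{Cones and the coarse geometric functor}\label{sec:cone}

Let $W$ be a $G$-bornological coarse space. The objects of its Roe category $\bV(W)$ are the controlled objects over $W$ whose support $\{w\mid\nu(w)\ne0\}$ meets every bounded set in a finite set. Hence $\nu(L)$ belongs to $\bC$ whenever $L$ is bounded. A multiplier morphism $T$ is \emph{controlled} if there is a coarse entourage $V$ such that $\nu(L')T\nu(L)=0$ whenever $(L'\times L)\cap V=\emptyset$. The morphisms of $\bV(W)$ are the norm limits of invariant controlled morphisms. Maps of spaces act by pushing measures forward. In \cite{BEL} this category is called $\bar{\bC}^{G,\mathrm{ctr}}_{\mathrm{lf}}(W)$.

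By \cite{BEtop}, the functor $K\circ\bV$ is an equivariant coarse homology theory. In particular, it inverts coarse equivalences, vanishes on flasque spaces, and is excisive for complementary pairs. If $\bC$ admits all very small AV-sums, then it is strongly additive: the projections given by excision identify its value on a free union with the product of its values on the summands \cite[Thm.~11.1]{BEtop}.

The space $G_{can,max}$ is the $G$-set $G$ in which all subsets are bounded, and whose entourages are the subsets of finite unions of $G$-orbits in $G\times G$. The functor
\[
E(W):=K(\bV(W\otimes G_{can,max}))
\]
is again an equivariant coarse homology theory \cite[Lem.~4.17]{BEKW}. We need two consequences of the axioms.

\begin{itemize}
\item[(E1)] Let $W=Y\cup Z$ with $Y$ and $Z$ invariant. Suppose that for every entourage $V$ there is an entourage $V'$ with $V[Y]\cap Z\subseteq V'[Y\cap Z]$. Then $E$ sends the square formed by $Y\cap Z$, $Y$, $Z$ and $W$ to a push-out.

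\item[(E2)] Let $\ell\colon W\to[0,\infty)$ be invariant, controlled, and bounded on bounded sets. Then the two end inclusions of $W$ into the subspace $\{(r,w)\mid0\le r\le\ell(w)\}$ of $\R\otimes W$ induce homotopic maps on $E$ \cite[Sec.~4.2]{BEKW}.
\end{itemize}

To see (E1), let $V$ be invariant and contain the diagonal. The inclusions $Y\to V[Y]$ and $Y\cap Z\to V[Y]\cap Z$ have retractions $r$ close to the identity. After tensoring with $G_{can,max}$ they have the equivariant retractions $(w,g)\mapsto(gr(g^{-1}w),g)$, so $E$ inverts them. Thus (E1) is excision for the complementary pair consisting of $(V[Y])_V$ and $Z$.

Let $X$ be in $\UBC$.

\begin{ddd}
The cone $\cO^\infty(X)$ is the $G$-set $\R\times X$ with the bornology of $\R\otimes X$. Its entourages are those coarse entourages $V$ of $\R\otimes X$ which have the following property: for every uniform entourage $U$ of $X$ there is an $n$ such that $((s,x),(t,y))\in V$ and $\max(s,t)>n$ imply $(x,y)\in U$. We let $\cO(X)$ be the subspace $[0,\infty)\times X$, and we set $\KX(X):=E(\cO^\infty(X))$.
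\end{ddd}

This spells out the coarse structure which \cite[Sec.~4]{BEL} describes by generators. We further put
\[
\bD(X):=\bV(\cO(X)\otimes G_{can,max})\,,\qquad Z_n:=[0,n]\times X\times G\,.
\]
The morphisms $T$ with $\nu(Z_n)T\nu(Z_n)\to T$ in norm form an ideal $\bC(X)$ in $\bD(X)$, and we set $\bQ(X):=\bD(X)/\bC(X)$. Since $G$ acts freely on $[0,\infty)\times X\times G$, the category $\bD(X)$ is a subcategory of $\bF$.

The next two lemmas are standard properties of cones, compare \cite[Sec.~9]{BEKW} and \cite[Sec.~4, Sec.~6]{BEL}. Conventions for cones vary, so we include the arguments.

\begin{lem}\label{lem:Q}
There are equivalences
\[
\KX(X)\simeq\mathrm{cofib}\big(E(X)\to E(\cO(X))\big)\simeq K(\bQ(X))
\]
which are natural in $X$ and $\bC$.
\end{lem}

\begin{proof}
The first is (E1) for the decomposition of $\cO^\infty(X)$ into $\cO(X)$ and the flasque space $(-\infty,0]\otimes X$. For the second it suffices by (K5) to show that $E(X)\to K(\bC(X))$ is an equivalence. The category $\bC(X)$ is the colimit of the categories $\nu(Z_n)\bD(X)\nu(Z_n)$. The inclusion of $\bV(Z_n)$ into the $n$th of these is a unitary equivalence by Lemma~\ref{lem:obj}.\ref{it:res}, and $X\otimes G_{can,max}\to Z_n$ is a coarse equivalence.
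\end{proof}

\begin{lem}\label{lem:cone}\mbox{}
\begin{enumerate}
\item\label{it:hom} The functor $\KX$ is homotopy invariant.
\item\label{it:exc} Suppose that the structures of $X$ come from an invariant metric in which points at finite distance are joined by geodesics. Then $\KX$ sends every decomposition $X=Y\cup Z$ into closed invariant subspaces to a push-out.
\item\label{it:coarsen} The functor $\KX$ inverts every morphism $X'\to X$ which is an isomorphism of uniform bornological spaces.
\item\label{it:disc} If the coarse structure of $X$ is minimal, then $K(\bD(X))\simeq0$, and hence $\KX(X)\simeq\Sigma E(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
For Assertion~\ref{it:hom} apply (E2) to $W=\cO([0,1]\otimes X)$ and $\ell(t,a,x)=1+t$. The map
\[
(r,(t,a,x))\mapsto\big(t,\max\{0,a-\tfrac{r}{1+t}\},x\big)
\]
from the cylinder to $W$ is proper. It is controlled, since on the cylinder we have $|\frac r{1+t}-\frac{r'}{1+t'}|\le\frac{|r-r'|+|t-t'|}{1+t}$. It joins the identity to the retraction onto $\{a=0\}$. So $E\circ\cO$ inverts the projection $[0,1]\otimes X\to X$. The functor $E$ inverts it too, because it is a coarse equivalence. Now use Lemma~\ref{lem:Q}.

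For Assertion~\ref{it:exc} let $V$ be an entourage of $\cO^\infty(X)$. If $((t,z),(s,y))$ is in $V$, with $z$ in $Z$ and $y$ in $Y$, then a geodesic from $z$ to $y$ contains a point $w$ of $Y\cap Z$. Since $d(z,w)\le d(z,y)$, the resulting pairs $((t,z),(t,w))$ form an entourage. So (E1) applies.

In the situation of Assertion~\ref{it:coarsen}, $\bD(X')$ is a subcategory of $\bD(X)$ with the same objects, and $\bC(X')=\bD(X')\cap\bC(X)$. Let $T$ be a controlled morphism in $\bD(X)$. Then $T\nu(Z_n)$ lies in $\bC(X)$. For large $n$ the difference $T-T\nu(Z_n)$ lies in $\bD(X')$, because the coarse structure of $X'$ contains a uniform entourage. Hence $\bQ(X')\to\bQ(X)$ is faithful with dense image, so it is an isomorphism.

Assertion~\ref{it:disc} holds since in this case $\cO(X)=[0,\infty)\otimes X$ is flasque.
\end{proof}

\section{Construction and naturality of the Paschke morphism}\label{sec:nat}

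Let $X$ be in $\UBC$. On every object of $\bD(X)$ we put $\phi(\chi_L):=\nu([0,\infty)\times L\times G)$ for subsets $L$ of $X$. By linearity and norm continuity this extends to an equivariant representation $\phi$ of $\ell^\infty(X)$.

Let $f$ be in $C_0(X)$, and let $T$ be a morphism in $\bD(X)$.

\begin{lem}\label{lem:pseudo}
The commutator $\phi(f)T-T\phi(f)$ belongs to $\bC$. If $T$ is in $\bC(X)$, then $\phi(f)T$ belongs to $\bC$.
\end{lem}

\begin{proof}
For the first assertion we may assume that $f$ is real and $T$ is controlled. Fix $\epsilon>0$. For $k$ in $\Z$ put
\[
L_k:=\{x\mid (k-\tfrac12)\epsilon\le f(x)<(k+\tfrac12)\epsilon\}\,,\qquad P_k:=\phi(\chi_{L_k})\,.
\]
Only finitely many $L_k$ are non-empty, and $L_k$ is bounded for $k\ne0$. Suppose that $|k-l|\ge2$. By uniform continuity, $L_k\times L_l$ misses a uniform entourage. Hence $P_kTP_l=\nu(Z_n)P_kTP_l\nu(Z_n)$ for large $n$. This morphism belongs to $\bC$, since one of $L_k$ and $L_l$ is bounded. For $N:=\sum_kkP_k$ we get
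\[
NT-TN\equiv\sum_kP_{k+1}TP_k-\sum_kP_{k-1}TP_k\pmod{\bC}\,,
\]
and each of the two sums has norm at most $\|T\|$. As $\|\phi(f)-\epsilon N\|\le\epsilon/2$, the distance from $\phi(f)T-T\phi(f)$ to $\bC$ is at most $3\epsilon\|T\|$. Now let $\epsilon$ tend to $0$.

If $T$ is in $\bC(X)$, then $\phi(f)T$ is a norm limit of morphisms $\phi(\chi_L)\nu(Z_n)\phi(f)T$ with $L$ bounded, and $\phi(\chi_L)\nu(Z_n)$ belongs to $\bC$.
\end{proof}

By this lemma and the universal property of the maximal tensor product, we have an equivariant functor
\begin{equation}\label{eq:mu}
C_0(X)\otimes\bQ(X)\to\bF/\bF_c\,,\qquad f\otimes[T]\mapsto[\phi(f)T]\,,
\end{equation}
which is the inclusion on objects. Its composite with \eqref{eq:forget} is the multiplication $\mu_X$. Together with Lemma~\ref{lem:Q}, this completes the definition \eqref{eq:p} of $p_X$. The formula shows that $\mu_X$ commutes with change of coefficients, and that
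\begin{equation}\label{eq:extra}
\mu_{X'}\circ(\id\otimes a_*)=\mu_X\circ(a^*\otimes\id)
\end{equation}
on $C_0(X')\otimes\bQ(X)$, for every morphism $a\colon X\to X'$ in $\UBC$.

By (K1) and (K3), the functor $C_0(X)\otimes-\colon\KK\to\KK^G$ preserves colimits. It therefore has a right adjoint $R_X$, which depends covariantly on $X$. We write $m^\flat\colon D\to R_X(B)$ for the adjoint of $m\colon C_0(X)\otimes D\to B$. The adjoint of $m\circ(C_0(X)\otimes x)$ is $m^\flat\circ x$. So under the adjunction equivalence $K(R_X(\Qs))\simeq\KA(\itop(X))$ we have
\begin{equation}\label{eq:flat}
p_X\simeq K(\mu_X^\flat)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{it:nat}]
Let $I$ be the product of $\UBC$ with the category of coefficient categories and non-degenerate morphisms. We regard $\bQ(X)$ and $R_X(\Qs)$ as functors $\bQ$ and $R$ on $I$. By \eqref{eq:flat} it suffices to construct a natural transformation $\kk\circ\bQ\to R$ with components $\mu^\flat_X$.

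For a $C^*$-category $\bB$ consider the composite
\begin{align*}
\Hom(\bB,\bQ(X))&\to\Hom_G(C_0(X)\otimes\bB,\Qs)\\
&\to\Map_{\KK^G}(C_0(X)\otimes\bB,\Qs)\simeq\Map_{\KK}(\kk(\bB),R_X(\Qs))\,.
\end{align*}
The first arrow sends $\beta$ to $\mu_X\circ(\id\otimes\beta)$. It is a map of sets, so its naturality in $\bB$ and in $(X,\bC)$ only requires the identities noted above, in particular \eqref{eq:extra}. The remaining arrows are given by the functor $\kk^G$, its monoidal structure and the adjunction, and are natural by construction.

Let $y$ denote the Yoneda embeddings, with presheaves taken in a sufficiently large universe. We have obtained a transformation $y\circ\bQ\to\kk^*\circ y\circ R$ of functors from $I$ to presheaves on $C^*$-categories. The restriction functor $\kk^*$ has a left adjoint $\kk_!$ with $\kk_!\circ y\simeq y\circ\kk$ \cite[Prop.~5.2.6.3]{HTT}. So we get a transformation $y\circ\kk\circ\bQ\to y\circ R$. Since $y$ is fully faithful, it comes from a transformation $\kk\circ\bQ\to R$. Its component at $(X,\bC)$ is the image of $\id_{\bQ(X)}$ under the displayed composite, which is $\mu_X^\flat$.
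\end{proof}

\section{Reduction to orbits}\label{sec:red}

We regard a $G$-set as a zero-dimensional complex. It then has the minimal coarse structure, the minimal bornology and the discrete uniform structure.

\begin{prop}\label{prop:red}
If $p_{G/H}$ is an equivalence for every finite subgroup $H$ of $G$, then Assertions~\ref{it:fin} and~\ref{it:lf} of Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}
We treat both assertions together. Let $\Phi$ be the fibre of $p$ in the first case, and the fibre of $p^{\mathrm{lf}}$ in the second. Call a complex \emph{admissible} if it satisfies the hypothesis of the assertion in question. In either case an admissible complex is finite-dimensional, countable and locally finite, and the action on it is proper. Its bounded subsets are the relatively compact ones, so $C_0$ has its usual meaning on its closed invariant subspaces.

The functor $\Phi$ has the following properties.
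\begin{enumerate}
\item[(a)] It is homotopy invariant.
\item[(b)] It sends decompositions $X=Y\cup Z$ of an admissible complex into closed invariant subspaces to push-outs, and $\Phi(\emptyset)\simeq0$.
\item[(c)] It inverts morphisms which are isomorphisms of uniform bornological spaces.
\end{enumerate}
Indeed, $\KX$ has these properties by Lemma~\ref{lem:cone}. For $\KA\circ\itop$, property (a) follows from (K2) and $C_0([0,1]\otimes X)=C([0,1],C_0(X))$. Property (b) follows from (K2), since $C_0(X)\to C_0(Y)$ and $C_0(Z)\to C_0(Y\cap Z)$ have the same kernel. Property (c) holds because $C_0$ ignores the coarse structure. For the locally finite version, apply these arguments to the cofinal family of sets $[0,1]\times U$ and to the decompositions $U=(U\cap Y)\cup(U\cap Z)$, and pass to the limit over $U$.

By (a) it suffices to show that $\Phi(X)\simeq0$ for admissible complexes $X$. We use induction on the dimension $n$.

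Let $n=0$. For each orbit $O$ in $X$, the decomposition $X=O\sqcup(X\setminus O)$ gives projections from the values on $X$ to the values on $O$, and the Paschke transformation commutes with them. We claim that on both sides they identify the value on $X$ with the product of the values on the orbits. If $X$ is $G$-finite, this is excision. In the case of Assertion~\ref{it:lf}, it holds for $\KAlf$ by its definition as a limit. Since $G$ is then finite, $X\otimes G_{can,max}$ is the free union of the spaces $O\otimes G_{can,max}$. So the claim holds for $\KX$ by Lemma~\ref{lem:cone}.\ref{it:disc} and strong additivity. As $p_O^{\mathrm{lf}}\simeq p_O$ is an equivalence for each $O$, we get $\Phi(X)\simeq0$.

Let $n>0$. Shrink each $n$-simplex by the factor $\frac12$ towards its barycentre. Let $Z$ be the union of the shrunken simplices, and let $Y$ be the closure of its complement. Radial deformation retracts $Y$ onto the $(n-1)$-skeleton, and $Z$ onto the set of barycentres. These deformations are equivariant and uniformly continuous, and they keep every point in its closed simplex. So they are homotopies in $\UBC$. The intersection $Y\cap Z$ is the disjoint union of the boundaries of the shrunken simplices.

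The skeleton, the set of barycentres and $Y\cap Z$ are admissible complexes of dimension less than $n$. Their own bornologies and uniform structures agree with those induced from $X$. For the uniform structures, recall that on a finite-dimensional complex the path metric is uniformly equivalent to the $\ell^1$-distance of barycentric coordinates. By (a), (c) and the induction hypothesis, $\Phi$ vanishes on $Y$, $Z$ and $Y\cap Z$. By (b) it vanishes on $X$.
\end{proof}

\begin{rem}\label{rem:lf}
Theorem~\ref{thm:main}.\ref{it:lf} fails without local finiteness. Let $G$ be trivial, and let $\bC$ be the category of Hilbert spaces and compact operators. By Assertion~\ref{it:fin}, both theories take the value $\Sigma KU$ on a point. Let $X$ be the graph obtained by joining each of two vertices to every point of a countably infinite set $N$. It is bounded, so $\itop(X)$ is compact and $p_X^{\mathrm{lf}}\simeq p_X$.

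The graph is the union of two contractible stars which meet in $N$. Let $N'$ be $N$ with the minimal coarse structure and the maximal bornology. By Lemma~\ref{lem:cone}, the value of $\KX$ on the intersection is $\Sigma E(N')$. The objects of $\bV(N')$ are finitely supported and its morphisms are diagonal, so $E(N')\simeq\bigoplus_NKU$. Hence $\pi_*\KX(X)$ is countable.

On the analytic side we have the semisplit extension
\[
0\to C_0((0,1),\ell^\infty(N))\to C_0(X)\to\C^2\to0\,.
\]
Compose the uncountably many characters of $\ell^\infty(N)$ with a fixed non-zero class in $\pi_*\KK(\C,\Qs)$. The resulting classes are pairwise distinct, since any two characters are separated by a projection, that is, by a homomorphism $\C\to\ell^\infty(N)$. So $\pi_*\KK(\ell^\infty(N),\Qs)$ is uncountable, and therefore so is $\pi_*\KA(\itop(X))$.\hB
\end{rem}

\section{The Paschke morphism on orbits}\label{sec:orb}

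Let $H$ be a finite subgroup of $G$, and put $S:=G/H$. In view of Proposition~\ref{prop:red}, the next result completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:orb}
The morphism $p_S$ is an equivalence.
\end{prop}

We first represent $\mu_S^\flat$ by a homomorphism of $C^*$-algebras. Let $\chi$ in $C_0(S)$ be the characteristic function of the coset $H$. For an algebra $D$ with trivial action we have $C_0(S)\otimes D\cong\Ind_H^G(D)$. By (K3), the functor $C_0(S)\otimes-$ on $\KK$ is therefore the composite of the two left adjoints in (K4). Hence $R_S\simeq\Res^G_H(-)\rtimes H$, and the unit on an algebra $D$ is $d\mapsto(\chi\otimes d)e$. The adjoint of an equivariant homomorphism $m\colon C_0(S)\otimes D\to D'$ is thus
\begin{equation}\label{eq:adj}
m^\flat\colon D\to D'\rtimes H\,,\qquad d\mapsto m(\chi\otimes d)\,e\,.
\end{equation}

Applying the formula \eqref{eq:mu} to matrix entries gives the homomorphism $m$ in the commutative diagram
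\[
\xymatrix{
C_0(S)\otimes A(\bQ(S))\ar[d]_{m}&C_0(S)\otimes\bQ(S)\ar[l]\ar[d]\ar[dr]^{\mu_S}&\\
A(\bF/\bF_c)&\bF/\bF_c\ar[l]\ar[r]&\Qs
}
\]
By (K1), the functor $\bQ(S)\to A(\bQ(S))$ and the two lower arrows become equivalences in $\KK$ and $\KK^G$, respectively. By \eqref{eq:flat} we must therefore show that $K(m^\flat)$ is an equivalence.

Let $P$ be the diagonal multiplier of $A(\bF)$ whose entry is $\phi(\chi)$ at the objects of $\bD(S)$, and $0$ at all other objects. It is an $H$-invariant projection. So
\[
q:=Pe
\]
is a multiplier projection of $A(\bF)\rtimes H$. The elements of the subalgebra $A(\bD(S))$ of $A(\bF)$ are invariant. They commute with $P$, because entourages of $\cO(S)$ preserve the coordinate in $S$. Hence $\theta(T):=Tq$ is a homomorphism. Write $B:=A(\bF_c)$. By Lemma~\ref{lem:pseudo} and \eqref{eq:adj}, we obtain a map of extensions
\begin{equation}\label{eq:ext}
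\vcenter{\xymatrix{
0\ar[r]&A(\bC(S))\ar[r]\ar[d]^{\theta}&A(\bD(S))\ar[r]\ar[d]^{\theta}&A(\bQ(S))\ar[r]\ar[d]^{m^\flat}&0\\
0\ar[r]&B\rtimes H\ar[r]&A(\bF)\rtimes H\ar[r]&A(\bF/\bF_c)\rtimes H\ar[r]&0
}}
\end{equation}

\begin{lem}\label{lem:swindle}
Both middle terms in \eqref{eq:ext} have vanishing $K$-theory.
\end{lem}

\begin{proof}
For the upper one this is Lemma~\ref{lem:cone}.\ref{it:disc}. For the lower one, let $A_0$ be the unital subalgebra of $A(\bF)$ belonging to finitely many objects. By continuity of $K$-theory it suffices to show that the inclusion $j\colon A_0\to A(\bF)$ induces zero on $K_*(-\rtimes H)$.

Apply Lemma~\ref{lem:obj}.\ref{it:sum} to a countably infinite number of copies of each of these objects. We get an object $M$ and invariant elements $s_0,s_1,\dots$ of $A(\bF)$ with $s_i^*s_k=\delta_{ik}1_{A_0}$ and $\sum_is_is_i^*=\id_M$. Then $\alpha(a):=\sum_is_ias_i^*$ defines an equivariant homomorphism $A_0\to\End_\bF(M)\subseteq A(\bF)$, and $w:=\sum_is_{i+1}s_i^*$ is an invariant isometry of $M$. We have the orthogonal decomposition
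\[
\alpha(a)=s_0as_0^*+w\alpha(a)w^*\,.
\]
On $K_*(-\rtimes H)$ it gives $\alpha_*=j_*+\alpha_*$. So $j_*=0$.
\end{proof}

\begin{lem}\label{lem:corner}
The homomorphism $\theta$ maps $A(\bC(S))$ isomorphically onto $q(B\rtimes H)q$.
\end{lem}

\begin{proof}
We have $e\,bu_h\,e=\big(\frac1{|H|}\sum_{k\in H}k\cdot b\big)e$. Hence $b\mapsto be$ is an isomorphism from $PB^HP$ to $q(B\rtimes H)q$. So we must show that $T\mapsto PT$ maps $A(\bC(S))$ isomorphically onto $PB^HP$.

On every object of $\bD(S)$ the projections $g\cdot P$, for $gH$ in $S$, are mutually orthogonal and sum strictly to the identity. If $T$ is an invariant morphism with $PT=0$, then $(g\cdot P)T=g\cdot(PT)=0$ for all $g$, and so $T=0$. Our homomorphism is thus injective on the subalgebra belonging to any finite set of objects. Therefore it is isometric.

It remains to show that its image is dense. The projections $P_n:=\nu([0,n]\times\{H\}\times G)$ are $H$-invariant and converge strictly to $P$ on each object of $\bD(S)$. So $PB^HP$ is densely spanned by $H$-invariant morphisms $b$ between objects of $\bD(S)$ which satisfy $b=P_nbP_n$ for some $n$. For such a morphism put
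\[
T:=\sum_{gH\in S}g\cdot b\,.
\]
The sum converges strictly, because its terms lie in the mutually orthogonal blocks $g\cdot P$. The morphism $T$ is invariant and satisfies $PT=b$ and $T=\nu(Z_n)T\nu(Z_n)$.

Let $F$ be the set of points of $[0,n]\times\{H\}\times G$ which lie in the support of the source or of the target of $b$. It is finite, and $T$ is controlled by $G\cdot(F\times F)$. This set is an entourage of $\cO(S)\otimes G_{can,max}$: it changes the first coordinate by at most $n$, preserves the second, and involves only finitely many orbits in $G\times G$. So $T$ belongs to $\bC(S)$.
\end{proof}

\begin{lem}\label{lem:full}
The corner $q(B\rtimes H)q$ generates $B\rtimes H$ as a closed ideal.
\end{lem}

\begin{proof}
Let $J$ be the closed ideal which it generates. Let $M$ be an object of $\bF$, controlled over the free $G$-set $Y$, and let $y$ be in $Y$. We show that $\nu(y)$ lies in $J$.

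Identify $Gy$ equivariantly with the orbit of $y_0:=(0,H,1)$ in $[0,\infty)\times S\times G$, sending $y$ to $y_0$. This orbit meets each set $[0,n]\times\{s\}\times G$ in $|H|$ points. So the object $M|_{Gy}$ of Lemma~\ref{lem:obj}.\ref{it:res} becomes an object of $\bD(S)$. On it consider the projection $\pi:=\nu(y_0)$. It belongs to $B$ and satisfies $\pi\le P$. Since the action is free, we have $\pi u_h\pi=\pi\,\nu(hy_0)\,u_h=0$ for $h\ne1$. Therefore
\[
\pi q\pi=\pi e\pi=\tfrac1{|H|}\,\pi\,.
\]
It follows that $\pi=|H|^2\,\pi(q\pi q)\pi$ lies in $J$. With the isometry $v\colon M|_{Gy}\to M$, the element $v\pi$ belongs to $B$. So $\nu(y)=(v\pi)\pi(v\pi)^*$ lies in $J$ as well.

Every morphism $b$ in $\bF_c$ with target $M$ is the norm convergent sum $\sum_y\nu(y)b$. Hence $J$ contains $B$, and so $J=B\rtimes H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orb}]
By Lemmas~\ref{lem:corner} and~\ref{lem:full} and by (K6), the left vertical map in \eqref{eq:ext} induces an equivalence on $K$-theory. By Lemma~\ref{lem:swindle}, so does the middle one. Hence $K(m^\flat)$ is an equivalence by (K5), and therefore so is $p_S$.
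\end{proof}

\end{document}
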